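\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\tr{{\rm tr}}
\def\GeV{\,{\rm GeV}}

\title{\bf Flavor effects and the lowest scale of\\ leptogenesis in the strong wash-out regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, with three hierarchical right-handed (RH) neutrinos, the lowest mass $M_1$ for which the decays of the lightest one can explain the baryon asymmetry in the strong wash-out regime lies between $7\times10^{3}$ and $10^{5}\GeV$. The amplitudes responsible for the $C\!P$ asymmetry also mediate scatterings that erase it, and we turn this into an inequality for the flavor density matrix. It holds for any flavor structure, any degree of decoherence and any cancellation between the two heavier RH neutrinos in the see-saw formula. For $M_2\geq10\,M_1$ and a decay parameter $1\leq K_1\leq10^3$, it gives $M_1\,(T_{\rm reh})>7\,(1.9)\times10^{3}\GeV$. We then construct a tuned example that fits the neutrino data and yields the observed asymmetry for $M_1=T_{\rm reh}=10^5\GeV$. It erases any pre-existing asymmetry and depends on the initial RH neutrino abundance by less than $10\%$. This mass is four orders of magnitude below the usual bound and one below the lowest values previously found in this regime. Flavor effects account for a factor of at least about three in this relaxation.
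\end{abstract}

\section{Introduction}

In leptogenesis \cite{fy}, the heavy RH neutrinos of the see-saw mechanism generate the baryon asymmetry of the Universe through their decays. The picture is most predictive in the strong wash-out regime, where the result does not depend on the initial conditions. For a hierarchical spectrum, the upper bound on the $C\!P$ asymmetry \cite{di} then requires a large mass $M_1$ of the lightest RH neutrino and a large reheating temperature \cite{annals}. Blanchet and Di Bari \cite{bd} studied how these requirements change with flavor effects \cite{flavor}. They found that the strong wash-out regime, $K_1\geq K_\star\gtrsim3.5$, shrinks, and that the lowest bounds remain
\be\label{usual}
M_1\gtrsim3\times10^9\GeV\,,\qquad T_{\rm reh}\gtrsim1.5\times10^9\GeV\,.
\ee
Scans based on density matrix equations find the same scale for $M_2>10^3M_1$ and mild tuning \cite{granelli}.

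These bounds can be evaded if the two heavier RH neutrinos have large Yukawa couplings whose contributions to the light masses cancel. One possibility uses the lepton number violating terms of higher order in $M_1/M_2$ \cite{hambye}. It was realized in \cite{rst}, in a supersymmetric and unflavored calculation, with $M_1=10^6\GeV$. Another uses the lepton number conserving part of the flavored asymmetries \cite{antusch}, and reaches $M_1\sim10^6\GeV$ \cite{rpr}. The same scale emerges from a scan of the full parameter space with mild hierarchies \cite{moffat}.

It is also known that a large $C\!P$ asymmetry implies fast wash-out scatterings \cite{cloistered}. Comparing their rate with the expansion rate at $T\sim M_1$ suggests $M_1\gtrsim10^5\GeV$ as an order of magnitude \cite{dutta}. Racker \cite{racker} noticed that the maximum asymmetry then scales as $\sqrt{M_1}$. He found numerically $M_1\gtrsim8\times10^4\GeV$, for vanishing initial abundance, in the inert doublet model, where the light masses do not constrain the asymmetry. To our knowledge it has not been shown that the minimal see-saw reaches such a scale in the strong wash-out regime, nor has a bound covering its tuned regions been derived from the flavored kinetic equations.

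In this work we do both, analytically. In the second Section we write the kinetic equations, including the scatterings mediated by the heavier RH neutrinos. In the third Section we derive the lower bounds. In the fourth Section we give an example whose asymmetry is within a factor $3.3$ of the maximum allowed. The scattering rates are calculated in the Appendix.

\section{General set-up}

We work in the basis where the charged lepton and RH neutrino mass matrices are diagonal. Calling $h_j$ the columns of the Yukawa matrix, the light neutrino mass matrix and the decay parameter are
\be\label{seesaw}
m_\nu=-v^2\sum_{j=1}^3{h_jh_j^T\over M_j}\,,\qquad
K_1={|h_1|^2v^2\over M_1m_\star}\,,
\ee
with $v=174\GeV$ and $m_\star\simeq1.1\times10^{-3}\,{\rm eV}$. The expansion rate is $T^2/M_0$, with $M_0=M_{\rm Pl}/(1.66\sqrt{g_\star})=7.11\times10^{17}\GeV$. As in \cite{bd}, abundances are normalized to the ultra-relativistic equilibrium abundance of $N_1$, and $\eta_B=0.96\times10^{-2}N^{\rm f}_{B-L}$. The observed value $\eta_B=6.1\times10^{-10}$ then requires
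\be\label{obs}
N^{\rm f}_{B-L}=6.35\times10^{-8}\,.
\ee
We consider the $N_1$-dominated scenario with
\be\label{range}
M_3\geq M_2\geq10\,M_1\,,\qquad 1\leq K_1\leq10^3\,.
\ee
Like \cite{bd}, we use momentum-averaged equations with Maxwell-Boltzmann statistics and vacuum $C\!P$ asymmetries, and we neglect $\Delta L=1$ scatterings, thermal masses and spectator processes. On the other hand, we keep flavor coherences and the exchange of $N_2$ and $N_3$.

Let $x_j=(M_j/M_1)^2$ and $\tilde h_j=h_j/x_j^{1/4}$, and measure squared momenta in units of $M_1^2$. The $\Delta L=2$ and $\Delta L=0$ exchanges are described respectively by
\be
A(s)=\sum_{j=2,3}{\tilde h_j\tilde h_j^T\over1-s/x_j}\,,\qquad
C(s)=\sum_{j=2,3}{1\over\sqrt{x_j}}\,{\tilde h_j\tilde h_j^\dagger\over1-s/x_j}\,.
\ee
The same matrices determine the $C\!P$ asymmetry matrix \cite{crv,density}. With $\hat h_1=h_1/|h_1|$, it can be written as
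\be\label{eps}
\ve={w\,\hat h_1^\dagger-\hat h_1w^\dagger\over16\pi i}\,,\qquad
w=\Big[A(1)+\int_0^1dq\,(1-q)A(-q)\Big]\hat h_1^\star+C(1)\,\hat h_1\,.
\ee
Performing the integral, one recovers the usual $\ve_{1\alpha}$ as its diagonal entries.

The see-saw formula restricts $A$ and $C$ severely. In terms of the norm $\|A\|^2=\tr A^\dagger A$, it gives
\be
\|A(0)\|\leq\lambda\equiv{M_1\over v^2}\,\big(\|m_\nu\|+K_1m_\star\big)\,.
\ee
One also has $\|\tilde h_2\tilde h_2^\dagger-\tilde h_3\tilde h_3^\dagger\|\leq\|A(0)\|$, since the squares of the two sides differ by $2|\tilde h_2^\dagger\tilde h_3|^2+2\,{\rm Re}[(\tilde h_2^\dagger\tilde h_3)^2]\geq0$. We will only need $M_1\leq2\times10^5\GeV$, where $\lambda\lesssim10^{-8}$ for $\|m_\nu\|\leq0.4\,{\rm eV}$. The terms of order $\lambda$ are those that lead to the Eq.~(\ref{usual}). Here they contribute at most about $\lambda/10$ to $\ve$, far below the value (\ref{obs}). Their wash-out, like that from off-shell $N_1$ exchange, is controlled by $\lambda^2M_0/M_1<10^{-3}$. We drop them throughout.

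The two heavier RH neutrinos then couple to a single direction $n=h_2/|h_2|$ in flavor space. Defining $\Pi=nn^\dagger$, one has
\be\label{rankone}
A(s)=b\,s\,\phi(s)\,nn^T\,,\qquad C(s)=c\,\psi(s)\,\Pi\,.
\ee
Here $\phi(s)=(1-s/x_2)^{-1}(1-s/x_3)^{-1}$, while $\psi(s)$ is a weighted average of the two factors $(1-s/x_j)^{-1}$. The coefficients satisfy
\be\label{bc}
b={|h_2|^2\over x_2^{3/2}}\Big(1-{x_2\over x_3}\Big)\,,\qquad
{b\over c}={M_1\over M_2}-{M_1\over M_3}\leq{1\over10}\,.
\ee
The models of \cite{antusch,rpr} with a quasi-Dirac heavier pair correspond to $b\to0$, while those of \cite{hambye,rst} rely on $b\neq0$. With $\zeta=n^\dagger\hat h_1$, the Eq.~(\ref{eps}) gives
\be\label{w}
w=(\hat b\,\zeta^\star+\hat c\,\zeta)\,n\,,\qquad
{5\over6}\,b\leq\hat b\leq0.857\,b\,,\qquad \hat b+\hat c\leq1.096\,c\,,
\ee
where $\hat b=b\,[\phi(1)-\int_0^1dq\,q(1-q)\phi(-q)]$, $\hat c=c\,\psi(1)$, and we used $x_j\geq100$.

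Let now $z=M_1/T$, let $N$ be the $N_1$ abundance, and let $\Delta$ be the Hermitian matrix of the asymmetries, with $N_{B-L}=\tr\Delta$. The kinetic equations are
\begin{align}
{dN\over dz}=&-S\,,\qquad S\equiv K_1\,z\,\beta\,(N-N^{\rm eq})\,,\label{keN}\\
{d\Delta\over dz}=&\ \ve\,S-{W^{\rm ID}\over2}\{\hat h_1\hat h_1^\dagger,\Delta\}
-\sum_\alpha\gamma_\alpha[I_\alpha,[I_\alpha,\Delta]]\nonumber\\
&-W_F\Big({1\over2}\{\Pi,\Delta\}-\Pi\Delta\Pi\Big)
-{W_L\over2}\Big({1\over2}\{\Pi,\Delta\}+\Pi\Delta\Pi\Big)\,.\label{keD}
\end{align}
In terms of modified Bessel functions, $N^{\rm eq}=z^2{\cal K}_2/2$, $\beta={\cal K}_1/{\cal K}_2$ and $W^{\rm ID}=K_1z^3{\cal K}_1/4$. The first line of the Eq.~(\ref{keD}) is the standard density matrix equation \cite{density}, where $I_\alpha$ projects on the flavor $\alpha$ and $\gamma_\alpha\geq0$ is its decoherence rate. The second line describes the flavor changing and the lepton number violating scatterings. In the hierarchical limit their rates are
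\be\label{rates}
W_F^{\rm h}={7\,c^2\over2\pi^3}\,{M_0\over M_1}\,{1\over z^4}\,,\qquad
W_L^{\rm h}={240\,b^2\over\pi^3}\,{M_0\over M_1}\,{1\over z^6}\,.
\ee
In the Appendix we derive these expressions and show that, for all $z$ and all $M_2\geq10\,M_1$,
\be\label{ratebounds}
W_F\geq{W_F^{\rm h}\over1+3\,z^{-6}}\,,\qquad
W_L\geq{W_L^{\rm h}\over1+73\,z^{-8}}\,.
\ee

\section{Lower bounds for arbitrary flavor structure}

A prediction that is independent of the initial conditions can be calculated using any of them. We take $N=N^{\rm eq}$ and $\Delta=0$ at $z_{\rm in}=M_1/T_{\rm reh}$.

\subsection{$C\!P$ asymmetry versus wash-out}

The total asymmetry does not obey a closed equation, and flavor effects can protect it from part of the wash-out. We therefore follow $\|\Delta\|^2$, as in the linearized $H$-theorem, since every wash-out term reduces it.

Let us decompose $\Delta n=\Delta_n\,n+\Delta_\perp$, where $\Delta_n$ is real and the vector $\Delta_\perp$ is orthogonal to $n$. Multiply the Eq.~(\ref{keD}) by $\Delta$ and take the trace. Inverse decays give $-W^{\rm ID}|\Delta\hat h_1|^2$, and decoherence gives $-\sum_\alpha\gamma_\alpha\|[I_\alpha,\Delta]\|^2$. Discarding these non-positive terms, one finds
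\be\label{H}
{1\over2}{d\|\Delta\|^2\over dz}\leq S\,\tr(\ve\Delta)-{\cal D}\,,\qquad
{\cal D}\equiv W_L\,\Delta_n^2+W_F\,|\Delta_\perp|^2\,.
\ee
The essential point is that the source involves only those components of $\Delta$ that appear in ${\cal D}$. Indeed, $\tr(\ve\Delta)={\rm Im}(\hat h_1^\dagger\Delta w)/8\pi$, and $w$ is parallel to $n$. Setting $p=|\zeta|^2\in[0,1]$, the Eq.~(\ref{w}) gives
\be
|\tr(\ve\Delta)|\leq{1\over8\pi}\Big[\hat b\,p\,|\Delta_n|+(\hat b+\hat c)\sqrt{p(1-p)}\,|\Delta_\perp|\Big]
\leq\sqrt{\Lambda\,{\cal D}}\,.
\ee
The last step is the Cauchy-Schwarz inequality, with
\be
\Lambda={1\over64\pi^2}\Big[{\hat b^2\,p^2\over W_L}+{(\hat b+\hat c)^2\,p(1-p)\over W_F}\Big]\,,
\ee
where the first term is absent if $b=0$. The size of the Yukawa couplings cancels in these ratios. From the Eq.'s (\ref{w}), (\ref{rates}) and (\ref{ratebounds}),
\be\label{Lambda}
\Lambda\leq{M_1\over M_0}\Big[1.51\times10^{-4}\,p^2\Big(z^6+{73\over z^2}\Big)
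+1.69\times10^{-2}\,p(1-p)\Big(z^4+{3\over z^2}\Big)\Big]\,.
\ee
The right-hand side of the Eq.~(\ref{H}) is at most $|S|\sqrt{\Lambda{\cal D}}-{\cal D}\leq\Lambda S^2/4$. Integrating, and using $(\tr\Delta)^2\leq3\|\Delta\|^2$, we arrive at
\be\label{master}
(N_{B-L})^2\leq{3\over2}\int_{z_{\rm in}}^\infty dz\,\Lambda(z)\,S^2(z)\,.
\ee
This holds at all times, for all $n$, $\hat h_1$ and $\gamma_\alpha$. It does not use the measured mixing angles.

\subsection{Delay of the decays}

Since $\Lambda$ grows at large $z$, we need to know how late the decays can occur. We compare $S$ with its value for $K_1\to\infty$, namely $S_0=-dN^{\rm eq}/dz=\beta N^{\rm eq}=z^2{\cal K}_1/2$.

Consider first $R=z/\beta=2+z{\cal K}_0/{\cal K}_1$. It has $R(0)=2$ and $R-z\to3/2$ at large $z$, and it satisfies
\be
zR'=R^2-2R-z^2\,,\qquad zR''=(2R-3)R'-2z\,.
\ee
Wherever $R'\geq1$, the first equation gives $R>z+3/2$ and the second gives $R''>0$. From such a point on, $R-z$ would keep increasing, contradicting its limit. Hence
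\be\label{R}
R'<1\,,\qquad z+{3\over2}\leq R\leq z+2\,.
\ee
For $I(z)=\int_0^zdz'z'\beta(z')$, these properties imply
\be
{I\over z^2\beta}=\int_0^1dq\,q^2{R(z)\over R(qz)}
\leq{1\over3}+\int_0^1dq\,q(1-q){qz\over qz+3/2}\leq{z+2\over2(z+3)}\,.
\ee
In the last step the concave fraction has been replaced by its value at $q=1/2$, by Jensen's inequality. It follows that
\be\label{37}
{1\over z^2\beta}+{1\over z}-{1\over2I}\leq{1\over z}-{z+3/2\over(z+2)\,z^3}<{3\over7}\,.
\ee
Indeed the middle expression is at most $1/z-5/(6z^3)<0.422$ for $z\geq1$, and at most $1/z-3/(4z^3)\leq1/4$ for $z\leq1$.

In terms of $r=N/N^{\rm eq}-1$, the Eq.~(\ref{keN}) reads
\be\label{r}
r'=\beta\,[1-(K_1z-1)\,r]\,,
\ee
so that $r\geq0$. Let $y=S/S_0=K_1z\,r$, $\tau=K_1I$ and $k=1-3/(7K_1)$. Using the Eq.~(\ref{37}), one has
\be
{dy\over d\tau}=1-y+{y\over K_1}\Big({1\over z^2\beta}+{1\over z}\Big)\leq1-k\,y+{y\over2\tau}\,.
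\ee
Multiplying by $e^{k\tau}/\sqrt\tau$ and integrating from the initial point, where $y/\sqrt\tau=0$, gives $y\leq2x\,F(x)/k$ with $x=\sqrt{k\tau}$. Here $F(x)=e^{-x^2}\int_0^xdx'e^{x'^2}$ is Dawson's integral. The function $2xF=1-F'$ is largest at the inflection point of $F$, where $x=1.50198$ and $F=0.42769$ \cite{tables}. Therefore
\be\label{delay}
0\leq S\leq{1.285\over1-3/(7K_1)}\,S_0\,.
\ee

\subsection{Bounds on $M_1$ and $T_{\rm reh}$}

The remaining integrals are known in closed form \cite{tables},
\be
J_m\equiv\int_0^\infty dz\,z^mS_0^2=
{2^m\,\Gamma\big({m+7\over2}\big)\,\Gamma\big({m+5\over2}\big)^2\,\Gamma\big({m+3\over2}\big)\over\Gamma(m+5)}\,.
\ee
With $J_{-2}=0.2313$, $J_4=9.340$ and $J_6=161.8$, the Eq.~(\ref{Lambda}) gives
\be
{M_0\over M_1}\int_0^\infty dz\,\Lambda S_0^2\leq0.027\,p^2+0.170\,p(1-p)\leq0.0506\,.
\ee
Combining this with the Eq.'s (\ref{master}) and (\ref{delay}), we obtain
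\be\label{upper}
|N_{B-L}^{\rm f}|\leq{0.355\over1-3/(7K_1)}\,\sqrt{M_1\over M_0}\,.
\ee
To bound the reheating temperature, notice that $M_1\leq z\,T_{\rm reh}$ inside the integral (\ref{master}). Each $J_m$ is then replaced by $J_{m+1}$. With $J_{-1}=1/6$, $J_5=36.57$ and $J_7=797.9$, the number $0.0506$ is replaced by the maximum of $0.123\,p^2+0.627\,p(1-p)$, which is below $0.196$. Imposing the Eq.~(\ref{obs}), we conclude that\footnote{If $T_{\rm reh}$ violates the bound and $M_1>2\times10^5\GeV$, then $N\leq N^{\rm eq}(z_{\rm in})<10^{-12}$, which is too small for any $C\!P$ asymmetry. This is why larger masses need not be considered.}
\be\label{bounds}
\boxed{\ M_1>2.25\times10^4\GeV\,\Big(1-{3\over7K_1}\Big)^2\,,\quad
T_{\rm reh}>5.9\times10^3\GeV\,\Big(1-{3\over7K_1}\Big)^2\ }
\ee
In the whole range (\ref{range}) one thus has $M_1\,(T_{\rm reh})>7\,(1.9)\times10^3\GeV$. For $K_1\geq3.5$, the regime considered in \cite{bd}, one has $M_1\,(T_{\rm reh})>17\,(4.5)\times10^3\GeV$.

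\section{An explicit example}

We now show that the bound (\ref{upper}) can be approached with the observed neutrino masses and mixing angles. We use the cancellation pattern of \cite{hambye,rst}, together with the fact that fast flavor changing processes reduce the flavored equations to a single one \cite{lfe}.

\subsection{Yukawa couplings}

Take a normal spectrum with $m_1=0$, and let $U_i$ be the columns of the mixing matrix. In terms of the unit vectors
\be
n_\pm={\sqrt{m_3}\,U_3\pm i\sqrt{m_2}\,U_2\over\sqrt{m_2+m_3}}\,,
\ee
one has $-m_\nu=(m_2+m_3)(n_+n_-^T+n_-n_+^T)/2$. We set $n=n_+$ and choose
\be
h_1=|h_1|\,e^{i\theta}n\,,\qquad
\tilde h_2=Ln+{\xi\over2L}\,,\qquad
\tilde h_3=i\Big(Ln-{\xi\over2L}\Big)\,,
\ee
with $2\xi=M_1(m_2+m_3)\,n_-/v^2-|h_1|^2e^{2i\theta}n$. The Eq.~(\ref{seesaw}) is then satisfied for any $L$, $\theta$ and $K_1$, and $\xi$ is one of the negligible terms of order $\lambda$.

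We fix the Majorana phase so that the two terms in the electron component of $n$ add constructively. The data give $m_2\simeq8.7\,{\rm meV}$, $m_3\simeq50\,{\rm meV}$, $|U_{e2}|\geq0.51$ and $|U_{e3}|\geq0.14$, while $|U_{\alpha3}|\geq0.62$ and $|U_{\alpha2}|\leq0.70$ for $\alpha=\mu,\tau$ \cite{nufit}. For any Dirac phase, the projectors therefore satisfy
\be
P_\alpha\equiv|n_\alpha|^2\geq0.09\qquad(\alpha=e,\mu,\tau)\,.
\ee
Finally we take
\be\label{point}
M_2=20\,M_1\,,\qquad M_3=60\,M_1\,,\qquad\theta=-{\pi\over4}\,,\qquad b=8\pi^{3/2}\sqrt{M_1\over M_0}\,,
\ee
where the last condition fixes $L$. For $M_1=10^5\GeV$ the couplings are perturbative, with $|h_2|^2=0.15$ and $|h_3|^2=0.45$. Since $c=30\,b$, one obtains
\be\label{values}
\ve=\ve_1\Pi\,,\quad\ve_1={\hat b\over8\pi}\geq{5\sqrt\pi\over6}\sqrt{M_1\over M_0}\,,\quad
W_L={15\cdot4^5\over z^6}\,,\quad W_F={201600\over z^4}\,.
\ee
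Here we used the hierarchical limit for the rates. The surviving asymmetry is produced at $z\gtrsim3$, where the corrections to this limit are about one per cent and real $N_2$'s are suppressed by $e^{-20z}$. At these temperatures $\gamma_\tau\gg\gamma_\mu\simeq2\times10^9\GeV/M_1$ \cite{granelli}, and $\gamma_\mu$ is well above all the wash-out rates. We therefore work in the three-flavor regime, where $\Delta$ is diagonal.

\subsection{Flavor equilibration}

Let a bar denote the average over flavors with weights $P_\alpha$. The Eq.~(\ref{keD}) becomes
\be
{d\Delta_\alpha\over dz}=P_\alpha\big[\ve_1S-X\Delta_\alpha-Y(\Delta_\alpha-\bar\Delta)\big]\,,
\ee
with $X=W^{\rm ID}+W_L$ and $Y=W_F-W_L/2$. We will only need it for $z\geq2$, where $Y>0$. The fraction $a_\alpha(z)$ of an asymmetry injected in the flavor $\alpha$ that survives in the final $B-L$ obeys
\be\label{adj}
{da_\alpha\over dz}=P_\alpha\big[Xa_\alpha+Y(a_\alpha-\bar a)\big]\,,\qquad a_\alpha(\infty)=1\,.
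\ee
Indeed $d(\sum_\alpha a_\alpha\Delta_\alpha)/dz=\ve_1S\,\bar a$, so that
\be\label{final}
N^{\rm f}_{B-L}=\sum_\alpha a_\alpha(2)\,\Delta_\alpha(2)+\ve_1\kappa\,,\qquad
\kappa=\int_2^\infty dz\,S\,\bar a\,.
\ee
Since $Y>0$, the $a_\alpha$'s are positive and the largest of them increases with $z$.

Because $Y\gg X$, the three $a_\alpha$'s are almost equal. To quantify this, label the largest and the smallest by $+$ and $-$, and let $\vartheta=\ln(a_+/a_-)$. One has $a_+-\bar a\geq P_-(a_+-a_-)$ and $\bar a-a_-\geq P_+(a_+-a_-)$. The Eq.~(\ref{adj}) then gives
\be
-{d\vartheta\over dz}\leq(P_--P_+)X-2P_+P_-Y\sinh\vartheta\leq P_-\,(X-0.18\,Y\vartheta)\,.
\ee
Since $\vartheta(\infty)=0$, $\vartheta(z)$ cannot exceed the largest value of $X/(0.18\,Y)$ on $[z,\infty)$, which we call $\vartheta_0(z)$. Now $W_L/W_F=0.0762/z^2$, and $W^{\rm ID}/W_F<K_1/2000$ because $z^7{\cal K}_1<400$. For $K_1\leq3.5$ one finds
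\be\label{theta}
\vartheta_0(13/4)\leq0.05\,,\qquad\vartheta_0(5/2)\leq0.08\,,\qquad\vartheta_0(2)\leq0.12\,.
\ee
The Eq.~(\ref{adj}) also implies
\be
{d\over dz}\sum_\alpha\ln a_\alpha=X+Y\Big(1-\bar a\sum_\alpha{P_\alpha\over a_\alpha}\Big)\leq X\,,\qquad
{d\over dz}\ln\sum_\alpha a_\alpha\geq{X\over3}\,e^{-\vartheta}\,.
\ee
The first relation bounds the geometric mean of the $a_\alpha$'s from below, and the second bounds their arithmetic mean from above. Each $a_\alpha$ is within a factor $e^{2\vartheta/3}$ of the geometric mean. Using $\int_z^\infty W_L/3=(4/z)^5$, we obtain
\be\label{twosided}
e^{-2\vartheta_0/3}\exp\Big[-{1\over3}\int_z^\infty\!dz'X\Big]\leq a_\alpha(z)\leq
e^{2\vartheta_0/3}\exp\Big[-e^{-\vartheta_0}\Big({4\over z}\Big)^5\Big]\,.
\ee
The wash-out is thus reduced by a factor three, although the projectors are far from democratic. At the same time $a_\alpha(2)<10^{-12}$ in all flavors. The first term in the Eq.~(\ref{final}) is then negligible, even for a pre-existing asymmetry of order one. A similar early erasure by off-shell scatterings was noticed in \cite{racker}.

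\subsection{Final asymmetry}

Let us take $T_{\rm reh}\geq M_1$, a thermal initial abundance and $K_1\geq1.2$. We first show that
\be\label{Nlow}
N\geq\underline N\equiv{K_1z\over K_1z-1}\,N^{\rm eq}\qquad\mbox{for }z\geq13/4\,.
\ee
By the Eq.~(\ref{r}), $r$ increases as long as it is below the decreasing curve $1/(K_1z-1)$, and it cannot fall below this curve after reaching it. Suppose that $r(13/4)<r_0\equiv1/(13K_1/4-1)$. Then $r<r_0$ on the whole interval $[1,13/4]$. There $\beta\geq1/3$, and so $r'\geq K_1r_0\,(13/4-z)/3$. Integrating from $r(1)\geq0$ gives $r(13/4)\geq27K_1r_0/32>r_0$, a contradiction.

Next, an integration by parts and $1/\beta\leq1+2/z$ give
\be
\int_z^\infty dz'\,W^{\rm ID}={K_1\over2}\Big[zN^{\rm eq}+\int_z^\infty dz'\,{S_0\over\beta}\Big]
\leq{K_1\over2}\,N^{\rm eq}\Big(z+1+{2\over z}\Big)\,.
\ee
The increasing function $\exp[-\int_z^\infty X/3]$ is therefore at least
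\be
f(z)=\exp\Big[-\Big({4\over z}\Big)^5-{K_1\over6}\,N^{\rm eq}\Big(z+1+{2\over z}\Big)\Big]\,.
\ee
We bound it from below by a step function with steps at $13/4=z_1<z_2<\dots$. Since $S=-dN/dz\geq0$, this gives
\be\label{sum}
\kappa\geq e^{-1/30}\sum_i\underline N(z_i)\,[f(z_i)-f(z_{i-1})]\,,\qquad f(z_0)\equiv0\,.
\ee

\begin{table}[t]
\centering
\begin{tabular}{|c|c|cc|cc|}
\hline
 & &\multicolumn{2}{c|}{$K_1=1.2$}&\multicolumn{2}{c|}{$K_1=3.5$}\\
$z_i$&$N^{\rm eq}$&$\underline N$&$f$&$\underline N$&$f$\\ \hline
3.25&0.2346&0.315&0.047&0.257&0.030\\
3.50&0.1979&0.259&0.116&0.215&0.079\\
3.75&0.1663&0.213&0.210&0.179&0.150\\
4.00&0.1392&0.175&0.315&0.149&0.235\\
4.25&0.1162&0.144&0.418&0.124&0.324\\
4.50&0.0967&0.118&0.511&0.103&0.410\\
4.75&0.0802&0.097&0.593&0.085&0.490\\
5.00&0.0664&0.079&0.661&0.070&0.562\\
5.25&0.0548&0.065&0.719&0.057&0.625\\
5.50&0.0451&0.053&0.766&0.047&0.680\\
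6.00&0.0305&0.035&0.838&0.031&0.769\\
6.50&0.0204&0.023&0.886&0.021&0.834\\
7.00&0.0136&0.015&0.919&0.014&0.881\\ \hline
\end{tabular}
\caption{Quantities entering the Eq.~(\ref{sum}), obtained from tabulated Bessel functions. The values of $\underline N$ and $f$ are rounded down.}
\end{table}

With the values in Table 1, the sum exceeds $0.1205$ for $K_1=1.2$ and $0.0863$ for $K_1=3.5$. Hence $\kappa\geq0.1165$ and $\kappa\geq0.0834$ respectively, and
\be\label{lower}
N^{\rm f}_{B-L}\geq\sqrt{M_1\over M_0}\times
\begin{cases}0.172&(K_1=1.2)\,,\\ 0.123&(K_1=3.5)\,.\end{cases}
\ee
The corresponding coefficients in the upper bound (\ref{upper}) are $0.552$ and $0.405$. The required value (\ref{obs}) is reached for
\be\label{result}
\boxed{\ M_1=T_{\rm reh}=10^5\GeV\ \ (K_1=1.2)\,,\qquad
M_1=T_{\rm reh}=2\times10^5\GeV\ \ (K_1=3.5)\ }
\ee
Any excess can be removed by changing $\theta$, since $\ve_1\propto-\sin2\theta$.

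\subsection{Sensitivity to the initial abundance}

In \cite{bd} the strong wash-out regime is defined by requiring that thermal and vanishing initial abundances give the same asymmetry within a fraction $\delta=10\%$. Let us verify this condition.

The two solutions of the Eq.~(\ref{keN}) differ by $E(z)=N^{\rm eq}(z_{\rm in})\,e^{-K_1[I(z)-I(z_{\rm in})]}$. The logarithmic derivative of $E$ with respect to $z_{\rm in}$ is $\beta\,(K_1z_{\rm in}-1)$, so its maximum for $0\leq z_{\rm in}\leq1$ is at an endpoint. Since $N^{\rm eq}(1)=0.812$, and $I(1)>0.121$ by the Eq.~(\ref{R}), one has $E(1)\leq0.865$. For $z\geq1$ one also has $R-z\leq R(1)-1<1.7$. Therefore
\be
E(z)\leq0.865\,\exp\Big[-K_1\int_1^z{dz'\,z'^2\over z'+1.7}\Big]\leq{0.865\,B\over z^{10}}\,,
\ee
where $B$ is the maximum of $z^{10}$ times the exponential, attained at $K_1z^3=10(z+1.7)$. For $K_1=1.2$ this gives $z=3.516$ and $B<5500$. For $K_1=3.5$ it gives $z=2.242$ and $B<100$.

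The efficiency factors differ by $\int_2^\infty dz\,(-E')\,\bar a$. The region $z<5/2$ contributes less than $10^{-4}$, by the Eq.~(\ref{twosided}). For $z>5/2$ we use the same equation with $\vartheta_0=0.08$ and integrate by parts. With $G(z)=\exp[-e^{-\vartheta_0}(4/z)^5]$ one has $\int z^{-10}dG=2\,e^{2\vartheta_0}/4^{10}$, and so
\be
0\leq\kappa_{\rm thermal}-\kappa_{\rm vanishing}\leq0.865\,B\,{2\,e^{8\vartheta_0/3}\over4^{10}}+10^{-4}\,.
\ee
For $K_1=1.2$ this is less than $0.0114$, which means $\delta<10\%$. For $K_1=3.5$ one finds $\delta<0.4\%$. Both points (\ref{result}) therefore lie in the strong wash-out regime. If the value (\ref{obs}) is imposed directly for vanishing initial abundance, then $M_1=1.2\times10^5\GeV$ is sufficient for $K_1=1.2$.

\section{Final discussion}

Once cancellations in the see-saw formula are allowed, the lowest scale of hierarchical leptogenesis is set by the expansion rate rather than by the light neutrino masses. At low $M_1$ the maximum asymmetry is proportional to $\sqrt{M_1/M_{\rm Pl}}$. The Eq.'s (\ref{upper}) and (\ref{lower}) fix the coefficient within a factor $3.3$ for the two values of $K_1$ considered. In the range (\ref{range}), the lowest bounds (\ref{usual}) are replaced by
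\be
7\times10^3\GeV<M_1^{\rm min}\leq10^5\GeV\,,\qquad
1.9\times10^3\GeV<T_{\rm reh}^{\rm min}\leq10^5\GeV\,.
\ee
We have not determined where the exact minima lie within these intervals.

Flavor plays a different role here than in \cite{bd}. There, a democratic flavor structure reduces the wash-out but raises $K_\star$ to about $10$, so that the lowest bound does not move. In our example the early asymmetry is erased by scatterings, and $K_1$ only needs to be large enough to thermalize the $N_1$'s. Moreover, sharing the asymmetry among three flavors allows a $C\!P$ asymmetry larger by $\sqrt3$ for the same effective $\Delta L=2$ wash-out, and it also weakens inverse decays. This lowers $M_1$ by at least about a factor three compared to the alignment case.

The price is a cancellation of a few parts in $10^8$ in the see-saw formula. At tree level it can follow from the texture of \cite{rst}. Without supersymmetry, loop corrections add to $A(0)$ a term proportional to $nn^T$, which has to be compensated by a small change of $h_3$. We have not calculated these corrections. We expect our results to hold with $A(0)$ read as the renormalized coefficient of the dimension-five operator, since below $M_2$ this coefficient controls both the light masses and the amplitudes.

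Our statements refer to the kinetic equations of the second Section, and the numerical coefficients are subject to the usual corrections from spectator processes, quantum statistics and thermal masses. The lower bounds do not cover $M_2<10\,M_1$, where a resonant enhancement eventually sets in, or late decays with $K_1\ll1$ \cite{racker}. Nor do they cover additional thermal sources of $C\!P$ violation, such as those proposed in \cite{thermal}. It would be interesting to extend the calculation to the supersymmetric case, since $T_{\rm reh}\sim10^5\GeV$ is at the lower end of the range of upper bounds usually derived from the gravitino problem \cite{rpr}.

\section*{Appendix}

In this Appendix we derive the scattering terms in the Eq.~(\ref{keD}) and prove the inequalities (\ref{ratebounds}).

By the Eq.~(\ref{rankone}), only leptons in the flavor state $n$ scatter. Removing such a lepton gives the term $-\{\Pi,\Delta\}/2$. A $\Delta L=0$ scattering returns a lepton in the same state, giving $+\Pi\Delta\Pi$, while a $\Delta L=2$ scattering returns an anti-lepton, giving $-\Pi\Delta\Pi$. In the annihilation channels the same two terms arise from the asymmetry carried by the annihilation partner.

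Setting $g(s)=b\,s\,\phi(s)$, the squared amplitudes summed over isospin are
\begin{align}
lH\to lH:&\quad-4su\,c^2\psi(s)^2\,,\nonumber\\
l\bar H\to l\bar H:&\quad-4su\,c^2\psi(u)^2\,,\nonumber\\
l\bar l\to H\bar H:&\quad4tu\,c^2\psi(t)^2\,,\\
lH\to\bar l\bar H:&\quad-4t\,[g(s)^2+g(u)^2+g(s)g(u)]\,,\nonumber\\
ll\to\bar H\bar H:&\quad4s\,[g(t)^2+g(u)^2+g(t)g(u)]\,.\nonumber
\end{align}
The reduced cross sections are $\hat\sigma=\int dt\,|{\cal M}|^2/(8\pi s)$, with a symmetry factor $1/4$ in the last channel. The first three agree with those of \cite{rpr} and add up to $\hat\sigma_F$. The last two enter $\hat\sigma_L$ with the usual weights $2$ and $4$. Writing $\phi_q=\phi(-qs)$, one finds
\begin{align}
\hat\sigma_F=&\ {c^2s^2\over4\pi}\Big\{\psi(s)^2+2\int_0^1dq\,q(2-q)\,\psi(-qs)^2\Big\}\,,\label{sF}\\
\hat\sigma_L=&\ {b^2s^3\over2\pi}\Big\{2\int_0^1dq\,(1-q)\big[\phi(s)^2+q^2\phi_q^2-q\,\phi(s)\phi_q\big]\nonumber\\
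&\qquad\quad+\int_0^1dq\,\big[2q^2\phi_q^2+q(1-q)\,\phi_q\phi_{1-q}\big]\Big\}\,.\label{sL}
\end{align}
Dividing the reaction densities by the lepton density $2T^3/\pi^2$, by the expansion rate and by $z$, one obtains
\be
W_{F,L}={M_0\over M_1}\,{z^3\over128\pi^2}\int_0^\infty ds\,\sqrt s\,{\cal K}_1(z\sqrt s)\,\hat\sigma_{F,L}(s)\,.
\ee
In the hierarchical limit $\phi=\psi=1$, and the two braces equal $7/3$ and $5/3$. The Eq.~(\ref{rates}) then follows from
\be\label{moments}
\int_0^\infty ds\,s^{m+1/2}\,{\cal K}_1(z\sqrt s)={4^{m+1}\,m!\,(m+1)!\over z^{2m+3}}\,.
\ee
As a check, a constant $g$ gives $W_L=3g^2M_0/(4\pi^3M_1z^2)$, which reproduces the standard $\Delta L=2$ wash-out \cite{annals}.

For finite masses, let $\chi_{F,L}(s)$ be the ratios of the cross sections to their hierarchical limits. We first show that $\chi_{F,L}\geq1$ for $s<x_2$. The function $\psi^2$ is convex on $(-\infty,x_2)$, so $\psi(s)^2\geq1+2\psi'(0)s$, with $\psi'(0)>0$. The brace in the Eq.~(\ref{sF}) is then at least $7/3+\psi'(0)s/3$.

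For $\hat\sigma_L$, let $\ell=1/x_2+1/x_3$, so that $\phi(s)\geq e^{\ell s}$ for all $s<x_2$, while $\phi_q\leq1$. The first square bracket in the Eq.~(\ref{sL}) is a convex quadratic form in $(\phi(s),q\phi_q)$. It lies above its tangent plane at $(1,q)$, and hence it is at least $1-q+q^2+\ell s\,(2-q-q^2)$. The first term in the brace therefore exceeds its limit by at least $3\ell s/2$. The second term falls short of its limit by at most $7\ell s/6$. The sum is thus at least $5/3$.

For $s\geq x_2$ we discard the channels with $s$-channel exchange. Including the resonances, which describe real $N_2$ and $N_3$, their cross sections are non-negative. In the other channels we use
\be
\psi(-qs)\geq{x_2\over2s}\,,\qquad\phi_q\geq{(x_2/s)^2\over(1+q)^2}\,.
\ee
Keeping only the term $2q^2\phi_q^2$ in $\hat\sigma_L$, these give $\chi_F\geq(x_2/s)^2/7$ and $\chi_L\geq(x_2/s)^4/20$. For all $s$ one then has
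\be
{1\over\chi_F}\leq1+6\,{s^3\over x_2^3}\,,\qquad{1\over\chi_L}\leq1+20\,{s^4\over x_2^4}\,.
\ee
The ratio $W/W^{\rm h}$ is the average of $\chi$ with the weight in the Eq.~(\ref{moments}), where $m=2$ for $W_F$ and $m=3$ for $W_L$. By Jensen's inequality, $\langle\chi\rangle\geq1/\langle1/\chi\rangle$. The required moments are
\be
\langle s^3\rangle_F={48\cdot80\cdot120\over z^6}\,,\qquad
\langle s^4\rangle_L={80\cdot120\cdot168\cdot224\over z^8}\,,
\ee
and for $x_2\geq100$ they give the inequalities (\ref{ratebounds}).

\end{document}
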